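\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\one{\mathbf{1}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\inpr[2]{\langle #1,#2\rangle}

\title[The Grossman--Izumi families]{A short proof for the Grossman--Izumi families of potential modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 46L37}
\keywords{modular data, metric groups, Verlinde formula}

\begin{document}

\begin{abstract}
Grossman and Izumi attached five families of matrices $(S,T)$ to pairs of involutive metric groups with opposite Gauss sums. They established the modular relations, determined when the Verlinde coefficients are non-negative integers, and computed the Frobenius--Schur indicators. We give a short proof of these results for all five families. A change of basis splits $S$ into two Fourier transforms and a small matrix indexed by fixed points. In this basis one trilinear formula gives every Verlinde coefficient and every indicator.
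\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a short proof of the main result of Grossman and Izumi \cite{GI}. It concerns matrices $S$ and $T$ built from two involutive metric groups $G$ and $\Gamma$ whose Gauss sums are $c$ and $-c$. The result says that these matrices satisfy the modular relations, gives the exact conditions under which the Verlinde coefficients
\begin{equation}\label{verlinde}
N_{x,y,z}=\sum_w\frac{S_{x,w}S_{y,w}S_{z,w}}{S_{\one,w}}
\end{equation}
are non-negative integers, and evaluates these coefficients and the Frobenius--Schur indicators. Here $\one$ is the unit label.

Data of this kind go back to Evans and Gannon. They described the Haagerup double by grafting two sets of modular data with real $S$-matrices \cite[Proposition 2]{EG11} (see also \cite[Section 5.6]{EG20}), and conjectured a formula in terms of two metric groups for near-group categories of odd groups \cite{EG14}. Grossman and Izumi allowed even groups and general involutions. Their proof evaluates the relations, the coefficients and the indicators block by block and family by family, in four long sections of an appendix. Whether the data come from categories is a separate question; see \cite{GSY,LD} for recent positive and negative answers.

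Our proof has two steps. First we write
$$S\cong W^G\oplus(-W^\Gamma)\oplus M,$$
where $W^G$ and $W^\Gamma$ are Fourier transforms on invariant functions, and $M$ is indexed by the fixed points that the two groups do not share. The modular relations then need checking only for $M$, which is empty, $2\times2$, monomial in a suitable basis, or diagonal. Next we regard \eqref{verlinde} as a trilinear form and compute it once, for arbitrary $M$ (Lemma \ref{Verlinde}). Each indicator is a single value of this form, and integrality comes down to three types of coefficient.

The first step combines known ideas. Gang and Kim \cite{GK} decomposed Haagerup--Izumi data for odd cyclic groups into the even parts of two Weil representations (see the account in \cite[Section 2.1]{E}). Recovering modular data from a direct sum of representations is the method of \cite{GM,NRWW}. The matrix $M$ plays the role of the fixed point resolution matrix of Fuchs, Schellekens and Schweigert \cite{FSS}. What we add is the common description of the five families, the trilinear formula, and its use for indicators and integrality. Further generalizations of grafting by Gannon are acknowledged in \cite{GI}; we have not seen them.

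Section 2 fixes notation, and Section 3 contains everything that is independent of the family. Sections 4--6 prove the integrality criteria, which read as follows, with $\Delta=|\Gamma|-|G|$.
\begin{enumerate}
\item In the near-group family the fixed point subgroups are a common group $U$. The criterion is that $\Delta=4|U|$, or that $\Delta=2|U|$ and $|G|/|U|$ is even (Theorem \ref{first}; \cite[Theorem 3.6]{GI}).
\item In the near-group over $\Z_2$ family the fixed point subgroups have order two. The criterion is $\Delta=2$ (Theorem \ref{second}; \cite[Theorem 4.4]{GI}).
\item In the even generalized Haagerup family they have order four. The criterion is $\Delta=4$ together with two sign conditions (Theorem \ref{second}; \cite[Theorem 5.6]{GI}).
\item In the Asaeda--Haagerup family $G$ is even and $\Gamma$ is odd. The criterion is that $\Delta=1$ and the even group has $2$-torsion $\Z_2\times\Z_2$ (Theorem \ref{third}; \cite[Theorem 6.4]{GI}).
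\item In the last family $G$ is odd and $\Gamma$ is even, and the criterion is the same (Theorem \ref{third}; \cite[Theorem 7.4]{GI}).
\end{enumerate}
Section 7 derives the restrictions coming from the second and third indicators. One auxiliary statement of \cite{GI} needs an extra hypothesis, which does not affect the criteria (Remark \ref{correction}). We do not revisit the examples or the conjectures of \cite{GI}. The only outside results we use are the classical facts \eqref{gauss} on Gauss sums.

\section{Preliminaries}
\subsection{Modular data}
Let $J$ be a finite set with a distinguished label $\one$ and an involution $x\mapsto\bar x$, whose permutation matrix is $C$. Let $S$ be a symmetric unitary matrix and $T$ a diagonal matrix of finite order, both indexed by $J$. The \emph{modular relations} are
$$S^2=C,\qquad (ST)^3=cC,\qquad CT=TC.$$
If no $S_{\one,w}$ vanishes, we define $N_{x,y,z}$ by \eqref{verlinde}, so that $N_{\one,y,z}=(S^2)_{y,z}$. Following \cite{GI}, we take the formula of Ng and Schauenburg \cite{NS} as the definition of the indicators:
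\begin{equation}\label{nu}
\nu_m(z)=\sum_{x,y}N_{x,y,\bar z}\,S_{\one,x}S_{\one,y}\,(T_{y,y}/T_{x,x})^m.
\end{equation}
If $S^2=C$, then \emph{every $N_{x,y,z}$ is real}. Indeed $\overline S=S^{-1}=SC$, so conjugation permutes the terms of \eqref{verlinde}.

\subsection{Metric groups}
A metric group is a finite abelian group $G$ with a function $q$ into the unit circle such that $q(-g)=q(g)$ and $\inpr gh=q(g+h)/(q(g)q(h))$ is a non-degenerate bicharacter. Then $\inpr gg=q(g)^2$ and $q(jg)=q(g)^{j^2}$. It is \emph{involutive} if it carries an automorphism $\theta$ preserving $q$ with $\theta^2=1$; the fixed point subgroup is written $G^\theta$. We abbreviate $B_{g,h}=\overline{\inpr gh}$.

The Gauss sum $\cG(q)=|G|^{-1/2}\sum_gq(g)$ has modulus one and is multiplicative over orthogonal sums. The classical evaluation (see for example \cite{BJ}) gives
\begin{equation}\label{gauss}
\cG(q)^2=(-1)^{(|G|-1)/2}\ \text{ if $|G|$ is odd},\qquad
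\cG(q)^4=-1\ \text{ if $G\cong\Z_{2^j}$, $j\ge1$}.
\end{equation}

We identify functions on $G$ with the group algebra $\C[G]$, with basis $[g]$, and write $\tau(x)$ for the coefficient of $[0]$ in $x$. Put $\hat x(h)=\sum_gx(g)B_{g,h}$ and $W^Gx=|G|^{-1/2}\hat x$. Let $T^G$ be pointwise multiplication by $q$. Both operators are unitary and commute with $\theta$, and
\begin{equation}\label{weil}
(W^G)^2[g]=[-g],\qquad \frac1{|G|}\sum_h\hat x(h)\hat y(h)\hat z(h)=\tau(xyz),\qquad (W^GT^G)^3=\cG(q)(W^G)^2.
\end{equation}
The first two identities are orthogonality of characters. For the third, sum $B_{g+g',h}\,q(h)=q(h-g-g')/q(g+g')$ over $h$ to get $T^GW^GT^GW^GT^G=\cG(q)W^G$.

\section{General formulae}
Fix involutive metric groups $(G,q_1,\theta)$ and $(\Gamma,q_2,\theta)$ with $c:=\cG(q_1)=-\cG(q_2)$, and a common subgroup $U$ of $G^\theta$ and $\Gamma^\theta$ on which $q_1=q_2$. We usually write $q$ for either form. Put
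$$a=|G|^{-1/2},\quad b=|\Gamma|^{-1/2},\quad K=G^\theta\setminus U,\quad \Sigma=\Gamma^\theta\setminus U,\quad F=K\sqcup\Sigma.$$
Let $\sgn$ be $1$ on $K$ and $-1$ on $\Sigma$, and let $D=\mathrm{Diag}(q(l))_{l\in F}$. Fix a symmetric unitary matrix $M$ indexed by $F$ such that
\begin{align}
M_{l+u,l'}&=B_{u,l'}M_{l,l'}\qquad(u\in U),\tag{M1}\\
(MD)^3&=cM^2.\tag{M2}
\end{align}
Each of the five families is a choice of $U$ and $M$.

Let $G_*$ and $\Gamma_*$ be sets of representatives of the $\theta$-orbits of size two. The labels are
$$J=(U\times\{0,\pi\})\sqcup(F\times\{\pm1\})\sqcup G_*\sqcup\Gamma_*.$$
We write $\one=(0,0)$ and $\pi=(0,\pi)$, and call the labels in $F\times\{\pm1\}$ \emph{split}. The letters $u,k,\sigma,l$ denote elements of $U,K,\Sigma,F$ respectively.

\begin{definition}\label{ST}
Order the types of label as $(u,0)$, $(u,\pi)$, $(k,\varepsilon)$, $g\in G_*$, $(\sigma,\varepsilon)$, $\gamma\in\Gamma_*$, and use primes for columns. Let $S$ be the symmetric matrix with upper blocks
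$$\left(\begin{smallmatrix}
\frac{a-b}2B_{u,u'}&\frac{a+b}2B_{u,u'}&\frac a2B_{u,k'}&aB_{u,g'}&\frac b2B_{u,\sigma'}&bB_{u,\gamma'}\\[3pt]
&\frac{a-b}2B_{u,u'}&\frac a2B_{u,k'}&aB_{u,g'}&-\frac b2B_{u,\sigma'}&-bB_{u,\gamma'}\\[3pt]
&&\frac12(aB_{k,k'}+\varepsilon\varepsilon'M_{k,k'})&aB_{k,g'}&\frac12\varepsilon\varepsilon'M_{k,\sigma'}&0\\[3pt]
&&&a(B_{g,g'}+B_{g,\theta g'})&0&0\\[3pt]
&&&&\frac12(-bB_{\sigma,\sigma'}+\varepsilon\varepsilon'M_{\sigma,\sigma'})&-bB_{\sigma,\gamma'}\\[3pt]
&&&&&-b(B_{\gamma,\gamma'}+B_{\gamma,\theta\gamma'})
\end{smallmatrix}\right).$$
Let $T$ be diagonal, with $T_{x,x}$ the value of $q$ at the group element underlying $x$.
\end{definition}

\subsection{The modular relations}
Give $V=\C[G]^\theta\oplus\C[\Gamma]^\theta\oplus\C^F$ one half of the standard inner product. We identify each label $x$ with a vector $(x_1,x_2,x_3)\in V$, and give it a weight $d_x$:
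$$\begin{array}{c|cccccc}
x&(u,0)&(u,\pi)&(k,\varepsilon)&g&(\sigma,\varepsilon)&\gamma\\\hline
x_1&[u]&[u]&[k]&[g]+[\theta g]&0&0\\
x_2&[u]&-[u]&0&0&-[\sigma]&-[\gamma]-[\theta\gamma]\\
x_3&0&0&\varepsilon[k]&0&\varepsilon[\sigma]&0\\\hline
d_x&0&2&1&2&1&2
\end{array}$$
Thus $J$ is a real orthonormal basis of $V$.

\begin{lemma}\label{relations}
In the basis $J$ we have $S=W^G\oplus(-W^\Gamma)\oplus M$ and $T=T^G\oplus T^\Gamma\oplus D$. Hence $S$ is unitary and $(ST)^3=cS^2$. If moreover $M^2[l]=\kappa_l[-l]$ with signs $\kappa_l=\kappa_{-l}$, then the modular relations hold. The involution is given by $\overline{(l,\varepsilon)}=(-l,\kappa_l\varepsilon)$ on split labels, and by negating the underlying $\theta$-orbit on the others.
\end{lemma}

\begin{proof}
The direct sum sends $x\in V$ to $(a\hat x_1,-b\hat x_2,Mx_3)$. The coordinates of this vector in the basis $J$ are
\begin{equation}\label{coordinates}
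\begin{aligned}
(u,0):&\ \ \tfrac12\big(a\hat x_1(u)-b\hat x_2(u)\big),&\qquad (u,\pi):&\ \ \tfrac12\big(a\hat x_1(u)+b\hat x_2(u)\big),\\
(k,\varepsilon):&\ \ \tfrac12\big(a\hat x_1(k)+\varepsilon(Mx_3)(k)\big),& g:&\ \ a\hat x_1(g),\\
(\sigma,\varepsilon):&\ \ \tfrac12\big(b\hat x_2(\sigma)+\varepsilon(Mx_3)(\sigma)\big),& \gamma:&\ \ b\hat x_2(\gamma).
\end{aligned}
\end{equation}
For $x\in J$ these are the entries in Definition \ref{ST}. The claim about $T$ is clear. The relation $(ST)^3=cS^2$ holds on each summand by \eqref{weil} and (M2); the sign of $-W^\Gamma$ cancels that of $\cG(q_2)=-c$. Under the last hypothesis, the table shows that $S^2$ permutes $J$ as stated. This permutation commutes with $T$ because $q$ is even.
\end{proof}

\subsection{Verlinde coefficients and indicators}
Whenever we speak of Verlinde coefficients we assume $\Delta=|\Gamma|-|G|\ne0$, as is needed for \eqref{verlinde} to be defined. Extend $N$ to a trilinear form on $V$. For $x\in V$, let $\hat x$ be the function on $F$ equal to $\hat x_1$ on $K$ and to $\hat x_2$ on $\Sigma$, and put
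$$x^\circ(u)=\hat x_1(u)-\hat x_2(u),\qquad L_x(l,l')=\sum_{w\in F}\hat x(w)M_{l,w}M_{l',w}.$$
If $x$ is a group element $h$, or a label with underlying element $h$, let $\chi_x$ be the character $\inpr h\cdot$ of $U$. For a label $x$ we then have $x^\circ=d_x\overline{\chi_x}$.

The next formula replaces all the tables of coefficients in \cite{GI}.

\begin{lemma}\label{Verlinde}
For $x,y,z\in V$,
\begin{equation}\label{master}
2N_{x,y,z}=\tau(x_1y_1z_1)+\tau(x_2y_2z_2)+\frac1\Delta\sum_{u\in U}x^\circ(u)y^\circ(u)z^\circ(u)+\sum_{\mathrm{cyc}}y_3^{\,t}L_xz_3,
\end{equation}
where the last sum is over the three cyclic permutations of $(x,y,z)$.
\end{lemma}

\begin{proof}
Put $P_i=\hat x_i\hat y_i\hat z_i$, and insert \eqref{coordinates} in \eqref{verlinde}. The column $g$ contributes $\frac{a^2}2(P_1(g)+P_1(\theta g))$. In the two columns $(k,\pm1)$ the terms odd in $\varepsilon$ cancel, leaving
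$$\frac{a^2}2P_1(k)+\frac12\sum_{\mathrm{cyc}}\hat x(k)\,(My_3)(k)\,(Mz_3)(k).$$
The columns $\gamma$ and $(\sigma,\pm1)$ give the same expressions with $b^2P_2$ in place of $a^2P_1$. For the two columns $(u,0)$ and $(u,\pi)$ we use the identity
$$\frac{\prod_j(a\alpha_j-b\beta_j)}{4(a-b)}+\frac{\prod_j(a\alpha_j+b\beta_j)}{4(a+b)}
=\frac{a^2}2\prod_j\alpha_j+\frac{b^2}2\prod_j\beta_j+\frac1{2\Delta}\prod_j(\alpha_j-\beta_j),$$
where $j=1,2,3$. To check it, multiply by $2(a^2-b^2)=2a^2b^2\Delta$: on both sides the monomials containing $0,1,2,3$ of the $\beta_j$ have coefficients $a^4,-a^2b^2,a^2b^2,-b^4$.

Altogether, each element of $G$ contributes $\frac{a^2}2P_1$ once, and each element of $\Gamma$ contributes $\frac{b^2}2P_2$ once. By \eqref{weil} these give the first two terms of \eqref{master}. The remaining contributions give the last two.
\end{proof}

For $u\in U$ put
$$\cG_m(u)=a\sum_{g\in G}\inpr ugq_1(g)^m+b\sum_{\gamma\in\Gamma}\inpr u\gamma q_2(\gamma)^m.$$

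\begin{lemma}\label{FS}
If the modular relations hold as in Lemma \ref{relations}, then for $z\in J$,
$$\nu_m(z)=\frac{d_z}{2\Delta}\sum_{u\in U}\chi_z(u)|\cG_m(u)|^2+\frac12\sum_{\substack{g\in G\\mg=0}}z_1(g)q_1(g)^m+\frac12\sum_{\substack{\gamma\in\Gamma\\m\gamma=0}}z_2(\gamma)q_2(\gamma)^m.$$
\end{lemma}

\begin{proof}
By \eqref{nu}, $\nu_m(z)=N_{x,y,\bar z}$, where $y=T^mS\one=(aq_1^m,-bq_2^m,0)$ and $x=T^{-m}S\one$. Since $x_3=y_3=0$, the last term of \eqref{master} vanishes. We have $y^\circ=\cG_m$, $x^\circ=\overline{\cG_m}$ and $(\bar z)^\circ=d_z\chi_z$. Finally,
$$\tau(x_1y_1[-g])=a^2\sum_{h\in G}\frac{q_1(g-h)^m}{q_1(h)^m}=q_1(g)^m\,a^2\sum_{h\in G}B_{mg,h}=\delta_{mg,0}\,q_1(g)^m,$$
and likewise for $\Gamma$.
\end{proof}

\subsection{Reduction of integrality}
Put $n=|U|/\Delta$. Call a triple of labels \emph{neutral} if $\chi_x\chi_y\chi_z=1$. The third term of \eqref{master} is then $nd_xd_yd_z$. In particular,
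\begin{equation}\label{necessary}
N_{\pi,\pi,\pi}=4n,\qquad N_{\pi,\pi,(l,\varepsilon)}=2n\quad\text{if }\chi_l=1.
\end{equation}
The group $U$ acts on $J$ by translating the underlying $\theta$-orbits.

\begin{lemma}\label{reduction}
Suppose that the modular relations hold.
\begin{enumerate}
\item We have $N_{x+u,y,z}=N_{x,y+u,z}$ and $N_{(u,0),y,z}\in\{0,1\}$. The coefficient of a non-neutral triple is zero.
\item Suppose that $2n$ is a positive integer, or that $F=\emptyset$ and $4n$ is a positive integer. Then every coefficient with at most one split label is a non-negative integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (M1), $S_{x+u,w}=\overline{\chi_w(u)}S_{x,w}$. This gives the first identity, and hence $N_{(u,0),y,z}=C_{y+u,z}$. Substituting $w+u$ for $w$ in \eqref{verlinde} multiplies the sum by $\overline{\chi_x\chi_y\chi_z(u)}$, which gives the last claim.

(2) We may assume that the triple is neutral and has no label $(u,0)$. Then $N_{x,y,z}=\frac n2d_xd_yd_z+e$, where $2e=\tau(x_1y_1z_1)+\tau(x_2y_2z_2)$. The first summand is a positive integer, so it suffices to show that $e\in\{0,\pm1\}$.

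If no label is in $G_*\sqcup\Gamma_*$, then $e=0$: its two terms cancel if no label is split, and both vanish if one is. Otherwise at most one term is non-zero. Up to sign it counts the solutions of $h+h'+h''=0$ in three given $\theta$-orbits, and $\theta$ acts freely on these solutions. Given two solutions, the first agrees in at least two coordinates with the second or with its image under $\theta$, and hence in all three. So there are $0$ or $2$ solutions.
\end{proof}

It remains to consider neutral triples with $y=(l,\varepsilon)$ and $z=(l',\varepsilon')$. By part (1) we may take $x$ to be in $G_*\sqcup\Gamma_*$, equal to $\pi$, or split. In these three cases \eqref{master} reads
\begin{align}
2N_{x,y,z}&=2n+\varepsilon\varepsilon'L_x(l,l')\qquad(x\in G_*\sqcup\Gamma_*),\label{R1}\\
2N_{\pi,y,z}&=2n+\sgn(l)\delta_{l+l',0}+\varepsilon\varepsilon'L_\pi(l,l'),\label{R2}\\
2N_{(l'',\varepsilon''),y,z}&=n+\sgn(l)\delta_{l+l'+l'',0}+\sum_{\mathrm{cyc}}\varepsilon\varepsilon'L_{l''}(l,l').\label{R3}
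\end{align}
Here a Kronecker delta is zero unless its elements lie in the same group, and $L_l$ means $L_x$ for $x=(l,\pm1)$. For such $x$ we have $\hat x(w)=\sgn(l)B_{l,w}$ if $w$ is in the same group as $l$, and $\hat x(w)=0$ otherwise.

\section{The near-group family}
In family (1) we have $U=G^\theta=\Gamma^\theta$ \cite[Definition 3.1]{GI}. Thus $F$ is empty, and Lemma \ref{relations} gives the modular relations.

\begin{theorem}\label{first}
In family $(1)$, the Verlinde coefficients are all non-negative integers if and only if either $\Delta=4|U|$, or $\Delta=2|U|$ and $[G:U]$ is even.
\end{theorem}

\begin{proof}
By \eqref{necessary} and Lemma \ref{reduction}, the condition is that $4n$ be a positive integer, that is, $[\Gamma:U]-[G:U]\in\{1,2,4\}$. It suffices to show that if one index is odd, then the two are congruent modulo $4$.

The subgroup $(1-\theta)G$ lies in the orthogonal complement $U^\perp$, and both have order $[G:U]$. So they are equal, $\theta=-1$ on $U^\perp$, and $U\cap U^\perp$ is the $2$-torsion of $U^\perp$. Therefore $[G:U]$ is odd exactly when $q|_U$ is non-degenerate, and the same holds for $\Gamma$. In that case $U$ splits off orthogonally from both groups. The two complements have odd order and opposite Gauss sums, so their orders are congruent modulo $4$ by \eqref{gauss}.
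\end{proof}

\section{The near-group over $\Z_2$ and even generalized Haagerup families}
In these families $K$ and $\Sigma$ are single cosets of $U$, so $|F|=2|U|$, and
$$M_{l,l'}=\frac{sB_{l,l'}}{\sqrt{|F|}}\quad\text{for $l,l'$ in the same coset},\qquad M_{k,\sigma}=M_{\sigma,k}=\frac{f(k,\sigma)}{\sqrt{|F|}}.$$
The data are as follows \cite[Definitions 4.1 and 5.1]{GI}.

\emph{Family} (2). Here $\theta=-1$, $U=0$, $K=\{g_0\}$ and $\Sigma=\{\gamma_0\}$. The numbers $\alpha=q(g_0)$ and $\beta=q(\gamma_0)$ satisfy $\alpha^2=-\beta^2$ and $c^2=\beta/\alpha$. We take $f=s=c(\bar\alpha+\bar\beta)/\sqrt2$.

\emph{Family} (3). Here $U=\{0,u_0\}$. The cosets $K$ and $\Sigma$ are, in either order, $p+U$ and $r+U$, where $q(p+u_0)=q(p)$ and $q(r+u_0)=-q(r)$. The number $s=c/q(p)$ is assumed to satisfy $s^4=1$. We take any $f:K\times\Sigma\to\{\pm s\}$ with $f(k+u_0,\sigma)=B_{u_0,\sigma}f(k,\sigma)$ and $f(k,\sigma+u_0)=B_{k,u_0}f(k,\sigma)$.

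In both families (M1) holds by definition. We will need the following condition, which is vacuous in family (2):
\begin{equation}\label{star}
\text{if $G^\theta$ or $\Gamma^\theta$ is isomorphic to $\Z_4$, then $q(u_0)=-1$.}
\end{equation}

\begin{lemma}\label{small}
The matrix $M$ is unitary and satisfies {\rm(M2)}. If \eqref{star} holds, then $M^2[l]=s^2[-l]$, so the modular relations hold with $\kappa_l=s^2$. If \eqref{star} fails, then $S^2$ has an entry $\pm\frac12$.
\end{lemma}

\begin{proof}
In family (2), put $\eta=\alpha^2=\pm1$. Then $s^2=c^2\bar\alpha\bar\beta=\eta$, and $M=\frac s{\sqrt2}\left(\begin{smallmatrix}\eta&1\\1&-\eta\end{smallmatrix}\right)$ is unitary with $M^2=\eta$. The matrix $MD$ has trace $t=s(\bar\alpha+\bar\beta)/\sqrt2=\eta/c$ and determinant $-\eta\alpha\beta=-c^2$. Since $c^4=-1$, the determinant is $t^2$. The Cayley--Hamilton theorem gives $(MD)^3=-t^3=c\eta$.

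In family (3), put $\omega=q(u_0)$. From $q(l+u_0)=\omega q(l)\inpr l{u_0}$ and $\inpr l{u_0}=\pm1$ we get $\inpr p{u_0}=\omega=\pm1$ and $\inpr r{u_0}=-\omega$. Also $q(-r)\ne q(r+u_0)$, so $-r=r$ and $q(r)^4=q(2r)=1$. Use the orthogonal basis
$$[p]+\omega[p+u_0],\quad [p]-\omega[p+u_0],\quad [r]+\omega[r+u_0],\quad [r]-\omega[r+u_0].$$
By (M1), with $\varphi=2M_{p,r}=\pm s$, the two matrices become
$$M=\begin{pmatrix}sq(p)^{-2}&0&0&0\\0&0&\varphi&0\\0&\varphi&0&0\\0&0&0&sq(r)^{-2}\end{pmatrix},\qquad
D=\begin{pmatrix}q(p)&0&0&0\\0&q(p)&0&0\\0&0&0&q(r)\\0&0&q(r)&0\end{pmatrix}.$$
So $M$ is unitary and $M^2=s^2\,\mathrm{Diag}(q(p)^{-4},1,1,1)$. The matrix $MD$ multiplies the first vector by $s/q(p)$, whose cube is $cs^2q(p)^{-4}$. It permutes the other three lines cyclically, with weights whose product is $s^3q(p)=cs^2$. This proves (M2).

Now $q(p)^4=q(2p)$. If $2p=0$, then $M^2=s^2$ and negation is trivial on $F$. If $2p=u_0$ and $\omega=-1$, then the first basis vector is $[p]-[-p]$, and again $M^2[l]=s^2[-l]$. In the remaining case \eqref{star} fails, $M^2=s^2$ and $p\ne-p$. The diagonal entry of $S^2$ at $(p,1)$ is then $s^2/2$.
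\end{proof}

\begin{theorem}\label{second}
In families $(2)$ and $(3)$, the Verlinde coefficients are all non-negative integers if and only if $\Delta=2|U|$, condition \eqref{star} holds, and
\begin{equation}\label{sign}
s^2\inpr ll=\sgn(l)\quad\text{for every $l\in F$ with $\chi_l=1$.}
\end{equation}
\end{theorem}

In family (2), \eqref{sign} always holds because $s^2=\alpha^2=-\beta^2$, so the criterion is $\Delta=2$. In family (3), \eqref{sign} is conditions (2) and (3) of \cite[Theorem 5.6]{GI}, and \eqref{star} is conditions (4) and (5).

\begin{proof}
Since $N_{\one,y,z}=(S^2)_{y,z}$, Lemma \ref{small} shows that \eqref{star} is necessary. Some $l\in F$ has $\chi_l=1$, and $2|U|$ divides $\Delta$, so $\Delta=2|U|$ is necessary by \eqref{necessary}. Assume both conditions. Then $2n=1$, and only \eqref{R1}--\eqref{R3} remain. All coefficients are real, so \emph{if $|2N-1|=1$, then $N\in\{0,1\}$}.

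For a neutral triple, the summand defining $L_x(l,l')$ is constant on each coset, by (M1). Thus, for any $k\in K$ and $\sigma\in\Sigma$,
\begin{equation}\label{twoterms}
2L_x(l,l')=A(k)\hat x(k)+A(\sigma)\hat x(\sigma),\qquad A(w)=|F|M_{l,w}M_{l',w},\quad |A(w)|=1.
\end{equation}

If $x\in G_*\sqcup\Gamma_*$, one of $\hat x(k),\hat x(\sigma)$ is zero and the other has modulus $2$. So $|2N-1|=1$ in \eqref{R1}.

For $x=\one$ and $x=\pi$, the right side of \eqref{twoterms} is $A(k)\pm A(\sigma)$. Hence $|L_\one(l,l')|^2+|L_\pi(l,l')|^2=1$. As $L_\one=M^2$, we get $|L_\pi(l,l')|=1-\delta_{l+l',0}$. So $|2N-1|=1$ in \eqref{R2}.

In \eqref{R3}, two of the three elements lie in the same coset, so by Lemma \ref{reduction}(1) we may assume $l''=l'$. Neutrality then means $\chi_l=1$. The delta vanishes because $2l'\in U$, and
$$4N=1+\varepsilon'\varepsilon''t+\varepsilon(\varepsilon'+\varepsilon'')t',\qquad t=2L_l(l',l'),\quad t'=2L_{l'}(l,l').$$
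By \eqref{twoterms}, $|t'|=1$ and $t=\sgn(l)B_{l,l}|F|M_{l',l}^2$. Since $\chi_l=1$, we have $B_{w,l}^2=B_{2w,l}=1$ for $w$ in the coset of $l$. It follows that $|F|M_{l',l}^2=s^2$ and $t=\sgn(l)s^2\inpr ll=\pm1$. For $\varepsilon'\ne\varepsilon''$ we get $4N=1-t$, so $N$ is an integer exactly when $t=1$, and is then $0$. This is \eqref{sign}. If $t=1$ and $\varepsilon'=\varepsilon''$, then $|2N-1|=|t'|=1$.
\end{proof}

\begin{remark}\label{correction}
The relation $S^2=C$ is stated in \cite[Lemma 5.4]{GI} without \eqref{star}. Lemma \ref{small} shows that this hypothesis is needed, and it can fail. Take $G=\Z_4^2$ with $q_1(x,y)=i^{xy}$, the flip, and $u_0=(2,2)$. Take $\Gamma=\Z_2^2\times\Z_5$ with $q_2(x,y,z)=(-1)^{xy}e^{4\pi iz^2/5}$, $\theta=-1$, and $u_0=(1,0,0)$. These data belong to family (3), with $c=1$, $p=(1,1)$ and $s=-i$, but $G^\theta\cong\Z_4$ and $q(u_0)=1$. The integrality criterion of \cite{GI} already excludes such data.
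\end{remark}

\section{The Asaeda--Haagerup family and its switch}
Here $\theta=-1$, $U=0$, and exactly one of the two groups has even order. Call it $E$, so that $F$ is the set of elements of order two in $E$. We take $M=cD$. The case $E=G$ is family (4) \cite[Definition 6.1]{GI}. The case $E=\Gamma$ is family (5) \cite[Definition 7.1]{GI}; there the even group keeps the name $G$, so our $c$ is written $-c$.

We have $D^4=1$, and $c^4=1$ by \eqref{gauss} for the odd group. Hence $(MD)^3=c^3D^2=cM^2$, and the modular relations hold with $\kappa_l=c^2\inpr ll$.

\begin{theorem}\label{third}
In families $(4)$ and $(5)$, the Verlinde coefficients are all non-negative integers if and only if $\Delta=1$ and the $2$-torsion subgroup of $E$ is $\Z_2\times\Z_2$.
\end{theorem}

\begin{proof}
Since $M$ is diagonal, $L_x(l,l')=\delta_{l,l'}\kappa_l\hat x(l)$. As $\Delta$ is odd, $\Delta=1$ is necessary by \eqref{necessary}. Assume this, so that $n=1$. If $|F|=1$, the $2$-part of $E$ is cyclic and \eqref{gauss} gives $c^4=-1$, which is impossible. If $|F|>3$, three linearly independent elements of $F$ give $N=\frac12$ in \eqref{R3}. So $|F|=3$ is necessary.

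Conversely, let $\Delta=1$ and $|F|=3$. In \eqref{R1} we have $L_x(l,l')\in\{0,\pm2\}$, and in \eqref{R2} we have $2N=2+\delta_{l,l'}(\pm1\pm1)$. In \eqref{R3} we have $2N=1\pm1$ unless $l=l'=l''$, because three distinct elements of $F$ sum to zero. Finally, $4$ divides $|E|$ and the odd group has order $|E|+\sgn(l)$, so $c^2=\sgn(l)$ by \eqref{gauss}. Thus $L_l(l,l)=1$, and $l=l'=l''$ gives $2N=1+\varepsilon\varepsilon'+\varepsilon'\varepsilon''+\varepsilon''\varepsilon\in\{0,4\}$.
\end{proof}

\section{Restrictions from the indicators}
Two further conditions are imposed in \cite{GI}. Condition (FS2) asks that $\nu_2(z)$ be $\pm1$ if $z=\bar z$ and $0$ otherwise. Condition (FS3) asks that $\nu_3(z)$ be a sum of $N_{z,z,z}$ cube roots of unity.

\begin{cor}
Suppose that the Verlinde coefficients are non-negative integers. In every family, {\rm(FS2)} implies $\sum_{u\in U}|\cG_2(u)|^2=\Delta$. In families $(2)$, $(4)$ and $(5)$, {\rm(FS2)} is equivalent to $|\cG_2(0)|^2=\Delta$, and {\rm(FS3)} is equivalent to $|\cG_3(0)|=2$.
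\end{cor}

\begin{proof}
We read the indicators from Lemma \ref{FS}. The first claim holds because $\pi=\bar\pi$ and $\nu_2(\pi)=\Delta^{-1}\sum_u|\cG_2(u)|^2\ge0$.

In the three families named, $U=0$, $\theta=-1$ and $\kappa_l=\sgn(l)\inpr ll$. If $|\cG_2(0)|^2=\Delta$, then $\nu_2(l,\varepsilon)=(1+\kappa_l)/2$ and $\nu_2=1$ on the other labels, which gives (FS2).

The calculations above give $N_{z,z,z}=2nd_z$ when $z$ is $\pi$ or split, $N_{g,g,g}=4n+\delta_{3g,0}$ and $N_{\gamma,\gamma,\gamma}=4n-\delta_{3\gamma,0}$. Since $3h=0$ implies $q(h)^3=1$, for every label $z$ we have
$$\nu_3(z)=N_{z,z,z}+\tfrac12nd_z\big(|\cG_3(0)|^2-4\big).$$
So $|\cG_3(0)|=2$ gives (FS3). Conversely, take $z=\pi$ in family (2), and $z$ split in families (4) and (5). Then $N_{z,z,z}=2$ and $\nu_3(z)=|\cG_3(0)|^2/2$. The only non-negative real sum of two cube roots of unity is $2$.
\end{proof}

\end{document}
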